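\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[]{A short proof of critical intermittency in rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random compositions of two rational maps can spend almost all of their time near a common fixed point that is repelling on average. Homburg, Peters and Rabodonandrianandraina proved this for systems in which one map sends a superattracting fixed point of the other to the common fixed point.

We derive their theorem from one elementary bound on an expected number of visits. The proof uses no dense orbits, no Kac theorem and no decomposition of orbits into excursions. It also shows that their hyperbolicity and nonresonance conditions can be dropped.
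\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Homburg, Peters and Rabodonandrianandraina on critical intermittency \cite[Theorem~2.7]{hpr24}. The theorem concerns random compositions of two rational maps $f_0,f_1$ with a common fixed point $0$ that is repelling on average. The point $\infty$ is a superattracting fixed point of $f_0$, of local degree $d$, and $f_1$ sends it to $0$. If $f_0$ is chosen with probability $p_0>1/d$, then, under further conditions, $\delta_0$ is the only stationary probability measure. Typical orbits are near $0$ with frequency one, and yet move away from it infinitely often. Such an alternation of long laminar phases and bursts is called intermittency, after Pomeau and Manneville \cite{pm80}.

\subsection{Earlier proofs of critical intermittency}

The phenomenon was first found for the logistic maps $2x(1-x)$ and $4x(1-x)$, by Carlsson \cite{c02} and by Abbasi, Gharaei and Homburg \cite{agh18}. These papers and \cite{hpr24} rest on the following observation, and so does ours. A run of $j$ iterates of $f_0$ near the superattracting point has probability $p_0^j$, and it produces a laminar phase with a length of order at least $d^j$.

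The proof in \cite{hpr24} has three stages. First, linearizing coordinates and properties of the Julia set show that semigroup orbits are dense, so that a nontrivial stationary measure has full support. Next, Kac's theorem for a skew product excludes such a measure. Finally, following Athreya and Schuh \cite{as03}, orbits are cut into laminar phases and bursts. Their durations are compared with two sequences of independent random variables, to which laws of large numbers apply. Later work on interval maps \cite{hkrvz22,kz22,z22} also excludes finite absolutely continuous stationary measures by means of Kac's theorem.

We replace the three stages by one estimate. Fix the time horizon $d^j$ in advance. Each visit to the complement of a small disc around $0$ has a chance of order $p_0^j$ to set off, within $j+O(1)$ steps, a laminar phase that lasts past the horizon. The expected number of visits before the horizon is therefore $O(jp_0^{-j})$, and the expected fraction of time they take is
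\[
O\big(j\,(p_0d)^{-j}\big).
\]
This bound tends to zero, which determines the stationary measures. It is summable, which gives the almost sure frequency. The counting lemma behind it also serves to show that bursts recur. The lemma is of a standard kind, as is the passage to a geometric sequence of times. What is new is their use with a target that shrinks as the horizon grows.

\medskip

Section~2 contains the statement and the complete proof. In Section~3 we check the assumptions for the quadratic family of \cite{hpr24}, and so recover \cite[Theorem~3.6]{hpr24} for a larger set of parameters. The results of \cite{hpr24} on dense orbits and on M\"obius maps are neither used nor reproved. Statement numbers refer to the arXiv version of that paper.

\section{Random iteration on the Riemann sphere}

Let $f_0,f_1$ be rational maps and let $G=\langle f_0,f_1\rangle$ be the semigroup they generate. Fix $p_0,p_1>0$ with $p_0+p_1=1$. Let $\PP$ be the corresponding Bernoulli measure on $\Sigma=\{0,1\}^{\mathbb N}$, with expectation $\EE$. The random orbit of $z\in\wC$ is
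\[
z_0=z,\qquad z_n=f^n_\omega(z)=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0}(z).
\]
A Borel measure $m$ on $\wC$ is \emph{stationary} if $m(A)=p_0m(f_0^{-1}A)+p_1m(f_1^{-1}A)$ for all Borel sets $A$. Iterating this identity gives
\begin{equation}\label{e:stationary}
m(A)=\int_{\wC}\PP\big(f^n_\omega(z)\in A\big)\,dm(z),\qquad n\ge0.
\end{equation}
We write $B(0,r)=\{x:|x|<r\}$ and put $|\infty|=\infty$.

\medskip

\noindent{\bf Key assumptions.}
\begin{enumerate}
\item[(A)] $f_0(0)=f_1(0)=f_1(\infty)=0$, and $f_0$ fixes $\infty$ with local degree $d\ge2$.
\item[(B)] For each $x\in\wC\setminus\{0\}$ there is $g\in G$ such that $g(x)$ lies in the basin of attraction of $\infty$ for $f_0$.
\item[(C)] $\chi:=p_0\ln|f_0'(0)|+p_1\ln|f_1'(0)|>0$.
\end{enumerate}

All three are among the hypotheses of \cite[Theorem~2.7]{hpr24}. Conditions (A) and (C) are part of the key assumptions there. Condition (B) is trivial for $x=\infty$. For other $x$ it is assumed, even with the immediate basin, in \cite[Lemma~2.6]{hpr24}, whose hypotheses the theorem adopts. The condition $p_1>0$ is implicit in \cite{hpr24}, since otherwise $\delta_\infty$ is stationary. We need none of the remaining hypotheses.

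\subsection{Visits before a hitting time}

The following lemma is a form of a familiar estimate for Markov chains; compare the treatment of uniformly accessible sets in \cite{mt09}.

\begin{lemma}\label{l:count}
Let $K,V\subset\wC$. Suppose that there are an integer $\ell\ge1$ and $q>0$ with
\[
\PP\big(f^\ell_\omega(x)\in V\big)\ge q\qquad\text{for all }x\in K.
\]
Take any $z\in\wC$ and let $\tau=\inf\{n\ge0:z_n\in V\}$, which may be infinite. Then
\[
\EE\,\big|\{0\le n<\tau\;:\;z_n\in K\}\big|\le \ell/q.
\]
\end{lemma}

\begin{proof}
The point $z_n$ and the event $\{n<\tau\}$ are determined by $\omega_0,\ldots,\omega_{n-1}$. The next $\ell$ symbols are independent of these, so
\[
q\,\PP(n<\tau,\ z_n\in K)\le\PP(n<\tau,\ z_{n+\ell}\in V)\le\PP(n<\tau\le n+\ell).
\]
Sum over $n\ge0$. For each $\omega$ at most $\ell$ values of $n$ satisfy $n<\tau\le n+\ell$, so the right hand sides add up to at most $\ell$.
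\end{proof}

\subsection{Critical intermittency}

Let $Z=\bigcup_{g\in G}g^{-1}(0)$. Both maps are nonconstant by (C), so $Z$ is countable and has Lebesgue measure zero. Hence the following statement contains \cite[Theorem~2.7]{hpr24}.

\begin{theorem}\label{t:main}
Assume \textup{(A), (B), (C)} and
\[
p_0>\frac1d.
\]
Then every finite stationary measure is a multiple of $\delta_0$. Moreover, for every $\varepsilon>0$ and every $z\in\wC$, the following hold for almost all $\omega\in\Sigma$:
\begin{enumerate}
\item if $z\notin Z$, then $f^n_\omega(z)\notin B(0,\varepsilon)$ for infinitely many $n$;
\item $\lim_{N\to\infty}\frac1N\big|\{0\le n<N\;:\;f^n_\omega(z)\in B(0,\varepsilon)\}\big|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A) there are $L>1$ and $0<r_0\le1/L$ such that
\begin{align}
|f_0(x)|&\le L|x|, & |f_1(x)|&\le L|x| &&\text{for }|x|\le r_0,\label{e:zero}\\
|f_0(x)|&\ge |x|^d/L, & |f_1(x)|&\le L/|x| &&\text{for }|x|\ge 1/r_0.\label{e:infty}
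\end{align}
Fix $0<r\le r_0$ and put
\[
K_r=\wC\setminus B(0,r),\qquad D_r=\{x\in\wC\;:\;r|x|>L\}.
\]
For $x\in D_r$ we have $r|f_0(x)|\ge r^2|x|^d\ge(r|x|)^d$ by \eqref{e:infty}. Hence $f_0(D_r)\subset D_r$, and $r|f_0^j(x)|>L^{d^j}$ for all $j\ge0$. The bound on $f_1$ in \eqref{e:infty} now gives
\begin{equation}\label{e:deep}
f_1\circ f_0^j(D_r)\subset V_j:=B\big(0,rL^{1-d^j}\big).
\end{equation}

Let $U_k$ be the set of points that are sent into $D_r$ by some composition of exactly $k$ generators. These sets are open, they increase with $k$ because $f_0(D_r)\subset D_r$, and they cover the compact set $K_r$ by (B). So $K_r\subset U_k$ for some $k\ge1$. With $p=\min\{p_0,p_1\}$ we obtain
\begin{equation}\label{e:reach}
\PP\big(f^k_\omega(x)\in D_r\big)\ge p^k\qquad\text{for all }x\in K_r.
\end{equation}

By \eqref{e:reach} and \eqref{e:deep}, Lemma~\ref{l:count} applies to $K=K_r$ and $V=V_j$, with $\ell=k+j+1$ and $q=p^{k+1}p_0^j$. If the orbit first enters $V_j$ at time $\tau$, then \eqref{e:zero} gives inductively
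\[
|z_{\tau+i}|<rL^{1+i-d^j}\le r\qquad\text{for }0\le i<d^j.
\]
So every visit to $K_r$ before time $d^j$ takes place before time $\tau$. Writing $S_N=|\{0\le n<N:z_n\in K_r\}|$, we conclude from the lemma that
\begin{equation}\label{e:key}
\EE\,\frac{S_{d^j}}{d^j}\le a_j:=\frac{k+j+1}{p^{k+1}\,(p_0d)^j}\qquad\text{for all }z\in\wC,\ j\ge0.
\end{equation}
Since $p_0d>1$, we have $\sum_ja_j<\infty$.

\medskip

\noindent{\bf Stationary measures.} Let $m$ be a finite stationary measure. Average \eqref{e:stationary} over $0\le n<d^j$, with $A=K_r$. Then \eqref{e:key} gives $m(K_r)\le a_j\,m(\wC)$ for all $j$, so $m(K_r)=0$. As $r$ can be arbitrarily small, $m$ is carried by $\{0\}$.

\medskip

\noindent{\bf Item (2).} Take $r=\min\{\varepsilon,r_0\}$. By \eqref{e:key} the series $\sum_jS_{d^j}/d^j$ has finite expectation, so its terms tend to zero almost surely. For $d^{j-1}\le N\le d^j$ we have $S_N/N\le d\cdot S_{d^j}/d^j$. Hence $S_N/N\to0$ almost surely.

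\medskip

\noindent{\bf Item (1).} If $z\notin Z$, then no $z_n$ equals $0$ or $\infty$. It suffices to show that the sequence $(z_n)$ in $\mathbb C$ is almost surely unbounded. By \eqref{e:reach} and Lemma~\ref{l:count} with $V=D_r$, almost surely the orbit either meets $D_r$ or visits $K_r$ only finitely often. By the strong law of large numbers, almost surely $\frac1n\sum_{i<n}\ln|f_{\omega_i}'(0)|\to\chi$. Take $\omega$ with both properties, the first for all $r=r_0,r_0/2,r_0/3,\ldots$, and suppose that $(z_n)$ is bounded. Then it misses $D_r$ for all small $r$, and so $z_n\to0$. It follows that
\[
\ln|z_{n+1}|-\ln|z_n|=\ln|f'_{\omega_n}(0)|+o(1).
\]
Summing gives $\frac1n\ln|z_n|\to\chi>0$, which contradicts $z_n\to0$.
\end{proof}

\begin{remark}
The same estimate gives a rate in item~(2). Let
\[
\alpha=\frac{\ln(1/p_0)}{\ln d}<1
\]
and take $\beta>\alpha$. Then $p_0d^\beta>1$, so by \eqref{e:key} the series $\sum_jS_{d^j}/d^{\beta j}$ has finite expectation. For $d^{j-1}\le N\le d^j$ we have $S_N/N^\beta\le d^\beta S_{d^j}/d^{\beta j}$. Thus for every $z\in\wC$, almost surely only $o(N^\beta)$ of the first $N$ iterates lie outside $B(0,\varepsilon)$.
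\end{remark}

\section{The degree $2$ family}

The explicit family studied in \cite[Section~3]{hpr24} is
\begin{equation}\label{e:family}
f_0(z)=2z+z^2,\qquad f_1(z)=\lambda\frac{z}{(z+1)^2},\qquad\lambda\in\mathbb C\setminus\{0\}.
\end{equation}
It satisfies (A) with $d=2$. In \cite{hpr24} intermittency is obtained for nonreal $\lambda$ in the unit disc, after a proof of density of orbits that treats three types of resonance separately. We only have to check (B).

\begin{lemma}\label{l:family}
If $|\lambda|\ne1$, then the maps \eqref{e:family} satisfy \textup{(B)}.
\end{lemma}

\begin{proof}
Since $f_0(x)+1=(x+1)^2$, the basin of $\infty$ is $\{|x+1|>1\}$. If $|x+1|<1$, then $f_0^n(x)\to-1$ and so $f_1\circ f_0^n(x)\to\infty$. It remains to show that each $x\ne0$ on the circle $J=\{|x+1|=1\}$ can be mapped off $J$.

Suppose that $x_n=f_1^n(x)\in J$ for all $n$. Then $|x_n|=|\lambda|^n|x|$. As $J$ is bounded, we must have $|\lambda|<1$ and $x_n\to0$. Nonzero points $y\in J$ satisfy $\operatorname{Re}(1/y)=-\frac12$, so $1/x_n=-\frac12+it_n$ with $t_n$ real and $|t_n|\to\infty$. The identity $\lambda/x_{n+1}=1/x_n+2+x_n$ becomes
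\[
\lambda\big(-\tfrac12+it_{n+1}\big)=\tfrac32+it_n+x_n.
\]
Dividing by $it_{n+1}$ shows that $t_n/t_{n+1}\to\lambda$, so $\lambda$ is real. Taking real parts and letting $n\to\infty$ then gives $\lambda=-3$, which contradicts $|\lambda|<1$.
\end{proof}

Lemma~\ref{l:family} and Theorem~\ref{t:main} give the following extension of \cite[Theorem~3.6]{hpr24}. It includes real $\lambda$, for which the real line together with $\infty$ is invariant and real points do not have dense orbits.

\begin{theorem}
Consider the maps \eqref{e:family} with $|\lambda|\ne1$. Assume that
\[
\tfrac12<p_0<1,\qquad p_0\ln2+p_1\ln|\lambda|>0.
\]
Then all conclusions of Theorem~\ref{t:main} hold.
\end{theorem}

\end{document}
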